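\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}{Definition}

\title{Growing maps of arbitrary genus and arbitrary face degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bettinelli's slit-slide-sew bijection turns a bipartite plane map with a distinguished edge and two distinguished corners into a map with one more edge, a distinguished vertex and two distinguished half-edges. We construct such a bijection for maps of every genus, with no condition on the face degrees. In the plane, it settles the quasibipartite cases that were left open. In general, it shows that the identity for adding two corners to a face persists as an inequality, with equality exactly for bipartite and quasibipartite plane maps.

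The plane case uses only elementary operations on the contour word of a tree of geodesics. Positive genus requires a second bijection, which merges two faces at an arbitrary distance from each other and creates a distinguished vertex.
\end{abstract}

\section{Introduction}

In~\cite{Bet20}, following~\cite{Bet14}, Bettinelli showed how to grow a bipartite plane map by one edge while controlling the degree of every face. The aim of this paper is to remove both hypotheses, bipartiteness and planarity. A \emph{map} of genus~$g$ is a cellular embedding of a finite connected graph, loops and multiple edges allowed, in the closed oriented surface of genus~$g$, up to orientation-preserving homeomorphism. A \emph{plane} map has genus~$0$. It is \emph{bipartite} if it has no face of odd degree and \emph{quasibipartite} if it has two.

Let $\ba=(a_1,\dots,a_r)$ be a tuple of positive integers. A map has \emph{type}~$\ba$ if its faces are numbered $f_1,\dots,f_r$, have degrees $a_1,\dots,a_r$, and each carry a marked corner. Let $M_g(\ba)$ be the number of maps of genus~$g$ and type~$\ba$. Their numbers of edges and vertices are
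\[
E(\ba):=\tfrac12(a_1+\dots+a_r)\qquad\text{and}\qquad V_g(\ba):=E(\ba)-r+2-2g .
\]
For bipartite and quasibipartite plane maps, Tutte's formula of slicings~\cite{Tut62} reads
\[
M_0(\ba)=\frac{(E(\ba)-1)!}{V_0(\ba)!}\prod_{i=1}^r\frac{a_i!}{\fl{a_i/2}!\,\fl{(a_i-1)/2}!}\,.
\]
Consequently, when~$\ba$ and~$\tilde\ba$ both have at most two odd coordinates,
\begin{align}
(a_1+1)(a_1+2)\,E(\ba)\,M_0(\ba)&=\fl{\tilde a_1/2}\fl{(\tilde a_1-1)/2}\,V_0(\tilde\ba)\,M_0(\tilde\ba),\label{eqsame}\\
(a_1+1)(a_2+1)\,E(\ba)\,M_0(\ba)&=\fl{\tilde a_1/2}\fl{\tilde a_2/2}\,V_0(\tilde\ba)\,M_0(\tilde\ba),\label{eqdiff}
\end{align}
where $\tilde\ba=(a_1+2,a_2,\dots,a_r)$ in~\eqref{eqsame} and $\tilde\ba=(a_1+1,a_2+1,a_3,\dots,a_r)$ in~\eqref{eqdiff}. The main bijection of~\cite{Bet20} explains these identities when all the~$a_i$ are even. The left-hand sides count maps with an edge and two corners. The right-hand sides count maps with a vertex~$v$ and two half-edges directed toward~$v$, that is, along which the distance to~$v$ decreases. The case where~$\ba$ has two odd coordinates is posed as an open question in~\cite[Section~7]{Bet20}. The difficulty comes from the edges \emph{parallel} to~$v$, whose extremities are at the same distance from~$v$.

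We deal with these edges by orienting them. Given a vertex~$v$ and a half-edge~$h$, there is a unique spanning tree made of geodesics to~$v$ such that, in the walk around the tree started at~$h$, no other edge is first met at an extremity strictly farther from~$v$ than its second one (Lemma~\ref{lemtree}). A half-edge is \emph{$(v,h)$-inward} if it is directed toward~$v$, or if it is parallel to~$v$ and this walk meets it before its reverse. Every edge has exactly one inward half-edge.

\begin{thm}[Adding two corners to any map]\label{thmgrow}
Let $g\ge0$, let~$\ba$ be any $r$-tuple of positive integers and let $j\in\{1,2\}$, $j\le r$. Define~$\tilde\ba$ by adding~$1$ to the first coordinate of~$\ba$ and then~$1$ to the $j$-th. There is an explicit bijection between
\begin{itemize}
\item the quadruples $(\m;e,c,c')$, where~$\m$ has genus~$g$ and type~$\ba$, $e$ is an edge, and~$c$ and~$c'$ are distinguished corners in~$f_1$ and~$f_j$ respectively;
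\item the quadruples $(\tilde\m;v,h,h')$, where~$\tilde\m$ has genus~$g$ and type~$\tilde\ba$, $v$ is a vertex, $h$ is a half-edge incident to~$f_1$ and directed toward~$v$, and $h'\ne h$ is a $(v,h)$-inward half-edge incident to~$f_j$.
\end{itemize}
\end{thm}

In the plane, inward half-edges are easy to count, and we get the following answer to the question above.

\begin{cor}[Plane maps]\label{corplane}
Theorem~\ref{thmgrow} proves~\eqref{eqsame} and~\eqref{eqdiff} bijectively whenever~$\ba$ and~$\tilde\ba$ have at most two odd coordinates. For an arbitrary~$\ba$ and $\tilde\ba=(a_1+2,a_2,\dots,a_r)$, it gives
\begin{equation}\label{eqdefect}
(a_1+1)(a_1+2)\,E(\ba)\,M_0(\ba)=\sum_{(\tilde\m,v)}\Big(\fl{\tilde a_1/2}\fl{(\tilde a_1-1)/2}-\fl{(p_1-1)^2/4}\Big).
\end{equation}
The sum is over plane maps of type~$\tilde\ba$ with a distinguished vertex, and~$p_1$ is the number of half-edges incident to~$f_1$ that are parallel to~$v$.
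\end{cor}

In general, we obtain inequalities, together with their equality cases.

\begin{cor}[Growth inequalities]\label{corineq}
Let $g\ge0$ and let~$\ba$ be a tuple of positive integers with even sum. In both statements, assume that $V_g(\tilde\ba)\ge1$.
\begin{enumerate}[label=(\textit{\roman*})]
\item If $\tilde\ba=(a_1+2,a_2,\dots,a_r)$, then
\[
(a_1+1)(a_1+2)\,E(\ba)\,M_g(\ba)\le\fl{\tilde a_1/2}\fl{(\tilde a_1-1)/2}\,V_g(\tilde\ba)\,M_g(\tilde\ba),
\]
with equality if and only if $g=0$ and~$\tilde\ba$ has at most two odd coordinates.
\item If $\tilde\ba=(a_1+1,a_2+1,a_3,\dots,a_r)$, then
\[
4\,E(\ba)\,M_g(\ba)\le V_g(\tilde\ba)\,M_g(\tilde\ba),
\]
with equality if and only if $g=0$ and~$\tilde\ba$ has no odd coordinate.
\end{enumerate}
\end{cor}

The proof of Theorem~\ref{thmgrow} follows the two-step scheme of~\cite[Section~5.3]{Bet20}. The edge~$e$ is opened into a face of degree~$2$, which gives one degree to~$f_j$, then gives its last degree to~$f_1$ and becomes a vertex. The second step is a slide along a geodesic, and we will see that it needs no hypothesis on the map. For the first step, we must treat the case where~$e$ is parallel to the vertex of~$c'$. In the plane, it is enough to cut out a piece of the map and insert it elsewhere. In positive genus, this piece may be attached to the rest of the map by handles. We then use a variant of the following result, in which a face of any degree gives all of it to another face.

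\begin{thm}[Merging two faces]\label{thmmerge}
Let $g,k\ge0$ and let $a,b,a_3,\dots,a_r$ be positive integers. There is an explicit bijection between
\begin{itemize}
\item the maps of genus~$g$ and type $(a,b,a_3,\dots,a_r)$ in which the marked corners of the first two faces are at distance~$k$;
\item the maps of genus~$g$ and type $(a+b,a_3,\dots,a_r)$ with a distinguished vertex~$v$ such that $d(v,x)\le k<d(v,y)$. Here~$x$ is the vertex of the marked corner of the first face, and~$y$ is the vertex reached~$a$ steps later along this face.
\end{itemize}
In particular, summing over all maps~$\tilde\m$ of genus~$g$ and type $(a+b,a_3,\dots,a_r)$ and all their vertices,
\begin{equation}\label{eqmerge}
M_g(a,b,a_3,\dots,a_r)=\sum_{(\tilde\m,v)}\max\big(d(v,y)-d(v,x),\,0\big).
\end{equation}
\end{thm}

For example, the ten maps of genus~$1$ and type~$(6)$ have two vertices. For $a=1,2,3$, the vertices~$x$ and~$y$ differ in respectively $5$, $4$ and~$3$ of them. These numbers are $M_1(1,5)$, $M_1(2,4)$ and $M_1(3,3)$.

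The bijection of Theorem~\ref{thmgrow} is direct in the plane. That of Theorem~\ref{thmmerge} iterates local moves until the target set is reached, as in the involution principle of Garsia and Milne~\cite{GM81}. The same holds for the first step of Theorem~\ref{thmgrow} in positive genus.

\paragraph{Related works.}
The closest work is~\cite{Bet20}. The slides in Theorems~\ref{thmone} and~\ref{thmtrans}.\ref{ti} below come from there; our contribution to them is a proof valid for all maps and the preservation of inward half-edges. Slit-slide-sew bijections have also been developed for plane constellations and quasiconstellations~\cite{BK24}, for oriented plane maps~\cite{BFL24}, and for quadratic identities on plane maps~\cite{Lou19,Sch25}. The last of these references uses a breadth-first search tree. In positive genus, Bettinelli and Korkotashvili~\cite{BK26} slide along noncontractible loops, an operation that preserves all face degrees.

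Bouttier, Guitter and Miermont~\cite{BGM24} express $M_0(\ba)$ as a multiple sum when there are more than two odd faces. They use the slice decomposition~\cite{BG12}, and the piece that we move in the plane case is essentially a slice. In genus~$0$, the summed identity~\eqref{eqmerge} can also be derived from the slice decompositions of pointed and annular maps (see~\cite{Bou19}). Finally, the cancellations in the proof of Theorem~\ref{thmmerge} are modeled on the Lax equations of the Toda hierarchy. They were suggested by the integrable structure of distances in plane maps~\cite{BDG03} and by Spohn's expression of the mean currents of the Toda lattice as covariances~\cite{Spo20}. Our proofs use none of these results.

\paragraph{Structure.}
Section~\ref{secprel} encodes maps by words and defines inward half-edges. Section~\ref{sectrans} contains the transfer bijections and Section~\ref{secmerge} proves Theorem~\ref{thmmerge}. Theorem~\ref{thmgrow} and its corollaries are proved in Section~\ref{secgrow}; the plane case does not depend on Section~\ref{secmerge}. Section~\ref{secopen} lists what remains open.

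\section{Preliminaries}\label{secprel}

\subsection{Conventions}

A \emph{half-edge}~$h$ is an oriented edge, with origin~$h^-$, end~$h^+$ and reverse~$\rev(h)$. It is \emph{incident} to the face on its left, and $\varphi(h)$ denotes the next half-edge along this face. A \emph{corner}~$c$ lies between some~$h$ and~$\varphi(h)$, and~$c^+$ is its vertex. We write~$d$ for the graph distance. Given a vertex~$v$, the \emph{slope} of~$h$ is
\[
\Delta(h):=d(v,h^+)-d(v,h^-).
\]
We say that~$h$ is \emph{directed toward}, \emph{parallel to} or \emph{directed away from}~$v$ when its slope is $-1$, $0$ or~$1$. Along a face, there are as many slopes~$-1$ as slopes~$1$.

A face with a marked corner is a list of half-edges. As in~\cite{Bet20}, distinguishing a further corner means inserting a symbol into this list. In a face of degree~$a$, there are thus $a+1$ ways to distinguish one corner and $(a+1)(a+2)$ ways to distinguish two. Our bijections replace such a symbol by a half-edge, or conversely. We describe them as if this symbol or half-edge were the only mark of its face. It is understood that the beginning of the list and the other symbols are then put back at the same positions relative to it.

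\subsection{Words}

Let~$T$ be a spanning tree of a map~$\m$. The walk around~$T$ arranges all the half-edges of~$\m$ in a cyclic word (see for instance~\cite{Ber08}). The letter following~$x$ is $\varphi(x)$ if~$x$ belongs to~$T$, and $\varphi(\rev(x))$ otherwise. The gaps between consecutive letters are the corners of~$\m$.

Given a vertex~$v$, the \emph{height} of a vertex, or of one of its corners, is its distance to~$v$ in~$T$. The height $\hgt(x)$ of a letter is that of its origin. The half-edges of~$T$ are called \emph{ups} and \emph{downs}, according to whether they increase or decrease the height. The other half-edges are called \emph{stubs}. They come in pairs $\{x,\rev(x)\}$, and the gaps on both sides of a stub have the same height.

Conversely, a cyclic word made of paired stubs and of equally many ups and downs encodes a unique triple $(\m,T,v)$. We normalize the minimal height to~$0$, match ups with downs as parentheses to get~$T$, and join the paired stubs. The map is plane if and only if no two pairs of stubs cross. The faces are given by the following rule:
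\begin{equation}\label{eqface}
\varphi(x)=\begin{cases}\text{the letter following }x&\text{if $x$ is an up or a down,}\\ \text{the letter following the partner of }x&\text{if $x$ is a stub.}\end{cases}
\end{equation}
By Euler's formula, $2g-1$ is the number of pairs of stubs minus the number of faces.

Rule~\eqref{eqface} does not involve the matching of ups with downs. Moving a down from one gap to another therefore moves one half-edge from a face to a face and leaves the rest of~$\varphi$ unchanged. Meanwhile, the matching is shifted by one unit along a path of~$T$. This is how slitting, sliding and sewing appear on words.

Cutting the cyclic word at a corner gives a linear word. The next definition involves only differences of heights, so it makes sense for any numbers of ups and downs.

\begin{defi}
In a linear word, the \emph{increment} of a pair of stubs $x$, $x'$, with~$x$ before~$x'$, is $\hgt(x')-\hgt(x)$. The word is \emph{admissible} if all increments are~$0$ or~$1$. In an admissible word, the \emph{inward} letters are the downs, the first stubs of the pairs of increment~$0$, and the second stubs of the pairs of increment~$1$.
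\end{defi}

\begin{lem}\label{lemrot}
Suppose that $W_1W_2$ has one more up than it has downs. Then $W_1W_2$ is admissible if and only if $W_2W_1$ is, and in this case they have the same inward letters.
\end{lem}

\begin{proof}
Only the pairs with one stub in each factor are affected. For such a pair, the order of the two stubs is reversed and the increment~$i$ becomes $1-i$.
\end{proof}

\begin{lem}\label{lemtree}
For every map~$\m$, vertex~$v$ and corner~$\kappa$, there is a unique spanning tree whose word, read from~$\kappa$ with heights measured from~$v$, is admissible. For this tree, heights are distances to~$v$ in~$\m$.
\end{lem}

\begin{proof}
If the word is admissible, the height varies by at most~$1$ along every edge, so it is the distance to~$v$. We may thus restrict our attention to trees made of geodesics to~$v$. We use induction on the number of vertices, the case of one vertex being trivial.

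Let $u\ne v$ be at maximal distance from~$v$. Removing~$u$ and its edges, and keeping the cyclic orders around the other vertices, gives a map~$\m'$ with the same distances to~$v$. It may have a smaller genus or no edge. A tree of geodesics of~$\m$ consists of a tree of geodesics~$T'$ of~$\m'$ and of one edge~$\varepsilon$ from the set~$D$ of edges joining~$u$ to a vertex closer to~$v$. Erasing from its word the letters that are not in~$\m'$ gives the word of~$T'$, read from some corner~$\kappa'$. The edges at~$u$ that are not in~$D$ have increment~$0$. The word is therefore admissible if and only if that of~$T'$ is admissible and every edge of $D\setminus\{\varepsilon\}$ is first met at its lower extremity.

Suppose that $\kappa^+\ne u$. Then~$\kappa'$ is the corner of~$\m'$ containing~$\kappa$, so there is exactly one choice for~$T'$. This choice fixes the order in which the lower extremities of the edges of~$D$ are met. The half-edges leaving~$u$ are read immediately after the lower extremity of~$\varepsilon$. The condition thus holds if and only if~$\varepsilon$ is last in this order.

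Suppose that $\kappa^+=u$. The stubs at~$u$ are then read at the very beginning and at the very end of the word. The condition holds if and only if~$\varepsilon$ is the first edge of~$D$ met around~$u$ from~$\kappa$. This fixes~$\kappa'$, and there is exactly one choice for~$T'$.
\end{proof}

We call this admissible word the \emph{word of $(\m;v,\kappa)$}, and we call its inward letters \emph{$(v,\kappa)$-inward}. They are the half-edges directed toward~$v$, together with the half-edges parallel to~$v$ that precede their reverse. When~$\kappa$ is the corner preceding a half-edge~$h$, we write~$h$ in place of~$\kappa$, in agreement with the introduction.

\begin{lem}\label{lemprev}
If $\varphi(h')=h$, then~$h'$ is $(v,h)$-inward if and only if it is not directed away from~$v$.
\end{lem}

\begin{proof}
We only need to consider the case where~$h'$ is parallel to~$v$, and is hence a stub. By~\eqref{eqface}, its partner is the last letter of the word of $(\m;v,h)$, so~$h'$ comes first in its pair.
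\end{proof}

\begin{lem}\label{lemplane}
Consider the word of $(\m;v,\kappa)$ for a plane map~$\m$. Let~$f$ be a face of degree~$a$, and let~$y$ be the number of inward half-edges incident to~$f$ that are parallel to~$v$.
\begin{enumerate}[label=(\textit{\roman*})]
\item The number of second stubs incident to~$f$ is~$0$ if~$f$ contains~$\kappa$, and~$1$ otherwise.\label{pi}
\item The number of inward half-edges incident to~$f$ is $\fl{(a+y)/2}$.\label{pii}
\item There are at least~$y$ faces of odd degree other than~$f$ and the face containing~$\kappa$.\label{piii}
\end{enumerate}
\end{lem}

\begin{proof}
As the pairs do not cross, \eqref{eqface} gives the following description of the faces. The ups, downs and first stubs enclosed by no pair form the face containing~$\kappa$. For each pair $(x,x')$, the second stub~$x'$ forms a face together with the ups, downs and first stubs whose smallest enclosing pair is $(x,x')$. This proves~\ref{pi}.

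If~$t$ half-edges of~$f$ are directed toward~$v$, it follows that $a=2t+y$ or $a=2t+y+1$. Hence $t+y=\fl{(a+y)/2}$, which is~\ref{pii}.

Finally, let $(x,x')$ be a pair of increment~$0$ with~$x$ incident to~$f$. The letters after~$x$, up to and including~$x'$, are odd in number. They form a union of faces, which includes neither~$f$ nor the face containing~$\kappa$. These unions are disjoint for distinct~$x$, whence~\ref{piii}.
\end{proof}

\section{Transfer bijections}\label{sectrans}

\subsection{Transferring from a face of degree one}

Fix a genus~$g$ and positive integers $a_1,\dots,a_r$. In this subsection, $\cM$ is the set of pairs $(\m;c)$, where~$\m$ has type $(a_1,\dots,a_r,1)$ and~$c$ is a distinguished corner in~$f_1$. The set~$\tilde\cM$ consists of the triples $(\tilde\m;v,h)$, where~$\tilde\m$ has type $(a_1+1,a_2,\dots,a_r)$ and~$h$ is incident to~$f_1$ and directed toward the vertex~$v$. All these maps have genus~$g$.

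Let $(\m;c)\in\cM$. Denote by~$\kappa$ the corner of~$f_{r+1}$, by~$\mu$ its half-edge, and set $\lambda:=\rev(\mu)$. Since~$\mu$ is a loop and $\varphi(\mu)=\mu$, the word of $(\m;\kappa^+,\kappa)$ is
\[
\mu\,W_1W_2\,\lambda,
\]
where we cut at the gap~$c$; the factors may be empty. We erase~$\mu$, turn~$\lambda$ into an up, and insert a new down~$h$ at~$c$. Read from~$h$, the new word is
\[
h\,W_2\,\lambda\,W_1 .
\]
It encodes a map~$\tilde\m$ with a vertex~$v$, and we set $\Phi(\m;c):=(\tilde\m;v,h)$.

\begin{thm}\label{thmone}
The mapping~$\Phi$ is a bijection from~$\cM$ to~$\tilde\cM$. A half-edge of~$\m$ other than~$\mu$ is $(\kappa^+,\kappa)$-inward in~$\m$ if and only if it is $(v,h)$-inward in~$\tilde\m$.
\end{thm}

\begin{proof}
By~\eqref{eqface}, the face~$f_{r+1}$ disappears, $h$ is inserted in~$f_1$ at~$c$, and the other faces are unchanged. One face and one pair of stubs are lost, so the genus is preserved. Apply Lemma~\ref{lemrot} to the factors~$W_1$ and~$W_2\lambda$, with~$\lambda$ an up. It shows that the new word is admissible, so this is the word of $(\tilde\m;v,h)$. It also gives the second assertion, since~$\lambda$ is inward in neither map.

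In the new word, the gaps of~$W_2$ keep their heights and those of~$W_1$ are raised by~$1$. So~$\lambda$ is the last letter of height~$0$, and~$\Phi$ is injective.

Conversely, let $(\tilde\m;v,h)\in\tilde\cM$. The first letter~$h$ of its word is a down, for otherwise its pair would have increment~$-1$. The word ends at height $\hgt(h)\ge1$, so its last letter of height~$0$ is an up, say~$\lambda$. Write the word as $hW_2\lambda W_1$, and pair~$\lambda$ with a new stub~$\mu$. The word $\mu W_1W_2\lambda$ is admissible by Lemma~\ref{lemrot}, and its first gap has minimal height. Together with the gap between~$W_1$ and~$W_2$, it encodes a preimage of $(\tilde\m;v,h)$.
\end{proof}

\subsection{Transferring from a face of degree at least two}

Now let~$\ba$ be any type with $a_2\ge2$, and let $\tilde\ba:=(a_1+1,a_2-1,a_3,\dots,a_r)$. We compare two kinds of triples, in the same genus~$g$. In a triple $(\m;c,h')$, the map has type~$\ba$, $c$ is a distinguished corner in~$f_1$, and~$h'$ is incident to~$f_2$. In a triple $(\tilde\m;c',h)$, the map has type~$\tilde\ba$, $c'$ is a distinguished corner in~$f_2$, and~$h$ is incident to~$f_1$.

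\begin{thm}\label{thmtrans}
\leavevmode
\begin{enumerate}[label=(\textit{\roman*})]
\item For every~$g$, the triples $(\m;c,h')$ with~$h'$ directed toward~$c^+$ are in bijection with the triples $(\tilde\m;c',h)$ with~$h$ directed away from~$c'^+$.\label{ti}
\item For $g=0$, the triples $(\m;c,h')$ with~$h'$ parallel to~$c^+$ and $(c^+,c)$-inward are in bijection with the triples $(\tilde\m;c',h)$ with~$h$ parallel to~$c'^+$ and $(c'^+,c')$-inward.\label{tii}
\end{enumerate}
\end{thm}

\begin{proof}
\ref{ti} The word of $(\m;c^+,h')$ is $h'W_1W_2$, where~$h'$ is a down and we cut at the gap~$c$, which has height~$0$. We erase~$h'$, call~$c'$ the gap it leaves, and insert a down~$h$ at~$c$. The faces change as required and the genus is preserved. The new word $hW_2W_1$ is admissible by Lemma~\ref{lemrot}. The gaps of~$W_2$ keep their heights and those of~$W_1$ are raised by~$1$. Hence this is the word of $(\tilde\m;h^+,h)$, and~$c'$ comes after its last gap of height~$0$.

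Exchanging the two factors again, we see that every triple $(\tilde\m;c',h)$ with these two properties is obtained exactly once: $h$ is not a loop, and~$c'$ comes after the last gap of height~$0$ in the word of $(\tilde\m;h^+,h)$.

The gaps after the last gap of height~$0$ are the corners of the subtree~$S$ formed by~$h^-$ and its descendants. It remains to see that a vertex~$u$ lies in~$S$ if and only if $d(u,h^-)<d(u,h^+)$. The direct implication holds because the tree is made of geodesics to~$h^+$. Conversely, if the inequality holds, some path from~$h^-$ to~$u$ increases the height at every step. A step of this path leaving~$S$ would be a stub that comes after its partner and is lower than it. Admissibility forbids this.

\ref{tii} The word of $(\m;c^+,c)$ is
\[
W_1\;h'\,B\,\rev(h')\;W_2,
\]
where~$B$ has as many ups as downs. By planarity, the stubs of~$B$ are paired among themselves. The letters of $B\rev(h')$ form a union of faces, which includes neither~$f_1$ nor~$f_2$. Erase the factor $h'B\rev(h')$ and call~$c'$ the gap it leaves. We get the word of $(\m_0;c^+,c)$ for a plane map~$\m_0$, in which~$f_1$ and~$f_2$ have degrees~$a_1$ and $a_2-1$.

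The triple $(\m;c,h')$ is thus equivalent to the data of $(\m_0;c,c')$ and of the admissible noncrossing word~$B$. The faces $f_3,\dots,f_r$, with their numbers and marks, are shared between the two. The only further constraint is that~$c$ still have minimal height once~$B$ is inserted. In other words, $B$ must not descend by more than $d(c^+,c'^+)$ below its initial height, this distance being measured in~$\m_0$.

This constraint is symmetric in~$c$ and~$c'$, so the same data also describe the triples $(\tilde\m;c',h)$. Explicitly, we insert $hB\rev(h)$ at the gap~$c$ of the word of $(\m_0;c'^+,c')$.
\end{proof}

Section~7 of~\cite{Bet20} also asks about the transfer identity
\[
(a_1+1)\fl{a_2/2}\,M_0(\ba)=\fl{\tilde a_1/2}(\tilde a_2+1)\,M_0(\tilde\ba)
\]
in the remaining case, where~$a_2$ is even and the odd coordinates of~$\ba$ are~$a_1$ and one other. It follows from the two parts of Theorem~\ref{thmtrans} taken together. Indeed, Lemma~\ref{lemplane} applies with $y\le1$ on both sides, and gives $a_2/2$ choices for~$h'$ and $\tilde a_1/2$ choices for~$h$.

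\section{Merging two faces}\label{secmerge}

We prove Theorem~\ref{thmmerge} together with the following variant, which is the one needed for Theorem~\ref{thmgrow}.

\begin{prop}\label{propedge}
For every genus~$g$ and type $(a,a_2,\dots,a_r)$, there is an explicit bijection between
\begin{itemize}
\item the maps of genus~$g$ and of this type with a distinguished edge;
\item the maps of genus~$g$ and type $(a+2,a_2,\dots,a_r)$ with a distinguished vertex~$v$, such that the last half-edge of~$f_1$ is directed toward~$v$ and the one before it is not directed away from~$v$.
\end{itemize}
\end{prop}

\subsection{Setting}

Call \emph{configuration} a map of genus~$g$ whose faces are a face~$F$, a \emph{target} face~$f_*$ of degree~$b$, and \emph{ordinary} faces. The ordinary faces are numbered and have prescribed degrees and marked corners. We treat two cases at once.
\begin{enumerate}[label=(\Alph*)]
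\item The target has a marked corner, and $\delta(u)$ is the distance from the vertex~$u$ to this corner.
\item The target has degree $b=2$ and no marked corner, and $\delta(u)$ is the distance from~$u$ to the nearer of its two corners. Such a face is the same thing as a distinguished edge that has been doubled.
\end{enumerate}

Fix $a\ge1$ and $k\ge0$. Let~$\cM_k$ be the set of configurations in which~$F$ has degree~$a$ and a marked corner~$c$ with $\delta(c^+)=k$.

Let~$f$ be the target or an ordinary face, and let~$n$ be its degree. We denote by~$\cN_f$ the set of maps of genus~$g$ with a distinguished vertex~$v$ that have the same faces as a configuration, except that~$F$ and~$f$ are replaced by one face of degree $a+n$ with a marked corner. Number the corners of this face modulo $a+n$, the marked one being~$0$. Let~$\ell_i$ be the distance from~$v$ to the $i$-th corner. We define $\tilde\cM_k\subseteq\cN_{f_*}$ by the condition
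\[
\ell_0\le k<\ell_a\quad\text{in case (A)},\qquad\qquad \ell_a\ge\ell_{a+1}=k+1\ \text{ and }\ \ell_0=k\quad\text{in case (B)}.
\]
We will construct a bijection between~$\cM_k$ and~$\tilde\cM_k$. Case~(A) is Theorem~\ref{thmmerge}. Case~(B) gives Proposition~\ref{propedge} on taking the union over~$k$.

Consider the triples made of a configuration in which~$F$ has degree $a+2$ and no marked corner, a vertex~$v$ with $\delta(v)>k$, and a half-edge~$e$ incident to~$F$. Write~$e'$ and~$e''$ for the half-edges preceding and following~$e$ along~$F$. With slopes taken with respect to~$v$, define two sets of such triples:
\begin{align*}
\Omega^+&:\qquad \big(\Delta(e)=-1\text{ and }\Delta(e')=1\big)\quad\text{or}\quad\big(\Delta(e)=0\text{ and }\Delta(e'')=-1\big),\\
\Omega^-&:\qquad \big(\Delta(e)=-1\text{ and }\Delta(e'')=1\big)\quad\text{or}\quad\big(\Delta(e)=0\text{ and }\Delta(e')=-1\big).
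\end{align*}
For a given configuration and vertex, look at the maximal runs of slopes~$-1$ along~$F$. The beginning of each run gives one element of~$\Omega^+$, its end gives one element of~$\Omega^-$, and all elements arise once in this way. Hence
\begin{equation}\label{eq0}
|\Omega^+|=|\Omega^-|.
\end{equation}

We now count these sets again by removing the edge of~$e$. Say that~$e$ is \emph{critical} if it is directed toward~$v$ and is the only such half-edge with origin~$e^-$. If~$e$ is not critical, removing its edge leaves every vertex other than~$v$ with an edge toward~$v$. The map then stays connected and the distances to~$v$ do not change. Conversely, adding a half-edge of slope~$0$ or~$-1$ between two corners changes no distance to~$v$, and the added half-edge is not critical. We split~$\Omega^\pm$ into three parts:
\begin{itemize}
\item $\Omega_1^\pm$, where~$e$ is critical;
\item $\Omega_2^\pm$, where~$e$ is not critical and $\rev(e)$ is incident to~$F$;
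\item $\Omega_3^\pm$, where~$e$ is not critical and $\rev(e)$ is incident to another face.
\end{itemize}

\subsection{The three contributions}

\begin{lem}\label{lem1}
We have $|\Omega_1^-|-|\Omega_1^+|=|\cM_k|$.
\end{lem}

\begin{proof}
Let~$\cP$ be the set of pairs made of a configuration in which~$F$ has degree~$a$ and a marked corner~$c$, and of a vertex~$v$ with $\delta(v)>k$.

In~$\Omega_1^+$, the half-edge $\rev(e')$ leaves~$e^-$ toward~$v$, so it equals~$e$. Thus~$e^-$ is a leaf distinct from~$v$. Removing this leaf and marking the corner where it was attached is a bijection from~$\Omega_1^+$ to~$\cP$.

In~$\Omega_1^-$, we have $\Delta(e)=-1$ and $\Delta(e'')=1$. Suppose first that $e''\ne\rev(e)$. Then $e''^+\ne e^-$, since otherwise $\rev(e'')$ would be a second half-edge leaving~$e^-$ toward~$v$. Sew together the consecutive sides~$e$ and~$e''$ of~$F$. Their two edges become one, and so do the vertices~$e^-$ and~$e''^+$, which are at the same distance from~$v$. The genus and the distances to~$v$ are preserved. The face~$F$ now has degree~$a$, and we mark the corner~$c$ left by the sewing. We obtain an element of~$\cP$ with $v\ne c^+$.

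Turn around~$c^+$, starting with the edge that precedes~$c$ along~$F$. The criticality of~$e$ says exactly that the sewn edge is the first edge toward~$v$ that we meet. This first edge exists in every element of~$\cP$ with $v\ne c^+$. Slitting it open from~$c$ splits~$c^+$ into two vertices, each with an edge toward~$v$, and inverts the sewing.

Suppose now that $e''=\rev(e)$. Then~$e^+$ is a leaf with no edge toward~$v$, so $e^+=v$. Remove this leaf and mark the corner~$c$ where it was attached. As $\delta(v)=\delta(c^+)+1$, we obtain exactly once each configuration with $\delta(c^+)\ge k$. Those with $\delta(c^+)>k$ correspond to the elements of~$\cP$ with $v=c^+$, and the others form~$\cM_k$. Altogether, $\Omega_1^-$ is in bijection with $\cP\sqcup\cM_k$.
\end{proof}

\begin{lem}\label{lem2}
We have $|\Omega_2^+|=|\Omega_2^-|$.
\end{lem}

\begin{proof}
The edge of~$e$ is not a bridge and has~$F$ on both sides. Removing it gives a map of genus $g-1$, in which~$F$ is replaced by a face~$F'$ containing~$e'$ and a different face~$F''$ containing~$e''$. Their degrees add up to~$a$. The removed edge is recovered from~$e'$ and~$e''$, since~$e$ goes from the corner following~$e'$ to the corner preceding~$e''$.

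Set $p:=d(v,e''^-)$ and $q:=d(v,e'^+)$, so that $\Delta(e)=p-q$. In terms of distances to~$v$, a choice of~$e'$ in~$F'$ and of~$e''$ in~$F''$ gives
\begin{itemize}
\item an element of~$\Omega_2^+$ when~$e'$ goes from~$p$ to $p+1$, or when~$e''$ goes from~$q$ to $q-1$;
\item an element of~$\Omega_2^-$ when~$e'$ goes from $p+1$ to~$p$, or when~$e''$ goes from $q-1$ to~$q$.
\end{itemize}
In each line, the two alternatives exclude each other. Fix~$e''$, and hence~$p$. Along the closed contour of~$F'$, the steps from~$p$ to $p+1$ alternate with the steps from $p+1$ to~$p$. Moving~$e'$ from a step of the first kind to the next step of the second kind matches the first alternatives. In the same way, fixing~$e'$ and moving~$e''$ along~$F''$ matches the second alternatives.
\end{proof}

\begin{lem}\label{lem3}
We have $|\Omega_3^+|-|\Omega_3^-|=|\tilde\cM_k|$.
\end{lem}

\begin{proof}
Let~$f$ be the face incident to $\rev(e)$, and~$n$ its degree. Number its half-edges $0,\dots,n-1$ from its marked corner, and let~$i$ be the number of $\rev(e)$. If~$f$ is the unmarked target of case~(B), start the numbering at $\rev(e)$, so that $i=0$. Removing the edge of~$e$ replaces $\rev(e)$, in this list, by the $a+1$ other half-edges of~$F$. We obtain an element of~$\cN_f$.

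Conversely, an element of~$\cN_f$ and an index~$i$ give back the triple: we draw~$e$ from corner $i+a+1$ to corner~$i$. Then
\[
\Delta(e)=\ell_i-\ell_{i+a+1},\qquad \Delta(e')=\ell_{i+a+1}-\ell_{i+a},\qquad \Delta(e'')=\ell_{i+1}-\ell_i .
\]
Let $w_i^\pm\in\{0,1\}$ indicate whether these three numbers satisfy the condition defining~$\Omega^\pm$, and set $s_i:=\ind{\ell_i<\ell_{i+a}}$. We claim that
\begin{equation}\label{eqlax}
w_i^+-w_i^-=s_{i+1}-s_i .
\end{equation}
Since consecutive distances differ by at most~$1$, this can be read from the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|cc}
\ell_{i+a+1}-\ell_i & w_i^+ & w_i^- & s_{i+1} & s_i\\\hline
\ge2 & 0&0&1&1\\
1 & \ind{\Delta(e')=1} & \ind{\Delta(e'')=1} & 1-w_i^- & 1-w_i^+\\
0 & \ind{\Delta(e'')=-1} & \ind{\Delta(e')=-1} & w_i^+ & w_i^-\\
\le-1 & 0&0&0&0
\end{array}
\]

If~$f$ has a marked corner, then $\delta(v)$ does not depend on~$i$. Summing~\eqref{eqlax} over $0\le i<n$, we find that the contribution of~$f$ to $|\Omega_3^+|-|\Omega_3^-|$ is
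\[
\sum_{\cN_f}\ind{\delta(v)>k}\,(s_n-s_0).
\]
In the terms containing~$s_n$, move the marked corner~$n$ steps forward. This is a permutation of~$\cN_f$, which turns~$s_n$ into~$s_0$ and~$\ell_0$ into~$\ell_a$. If~$f$ is ordinary, $\delta(v)$ is unaffected and the contribution vanishes. If~$f$ is the target of case~(A), then $\delta(v)=\ell_0$ and the contribution is
\[
\sum_{\cN_{f_*}}\ind{\ell_0<\ell_a}\big(\ind{\ell_a>k}-\ind{\ell_0>k}\big)=\sum_{\cN_{f_*}}\ind{\ell_0\le k<\ell_a}=|\tilde\cM_k| .
\]

If~$f$ is the target of case~(B), then $i=0$ and $\delta(v)=\min(\ell_{a+1},\ell_0)$. The contribution is the sum of $\ind{\delta(v)>k}(s_1-s_0)$. Moving the marked corner one step forward in the terms containing~$s_1$ turns it into
\[
\sum_{\cN_{f_*}}\ind{\ell_0<\ell_a}\Big(\ind{\min(\ell_a,\ell_{a+1})>k}-\ind{\min(\ell_{a+1},\ell_0)>k}\Big).
\]
Here the corners $a$, $a+1$ and~$0$ are consecutive, so $\ell_0<\ell_a$ forces $\ell_0\le\ell_{a+1}\le\ell_a$. The summand is thus $\ind{\ell_0<\ell_a}\,\ind{\ell_0\le k<\ell_{a+1}}$, which is the indicator of~$\tilde\cM_k$.
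\end{proof}

\subsection{The bijection}

\begin{proof}[Proof of Theorem~\ref{thmmerge} and Proposition~\ref{propedge}]
Equation~\eqref{eq0} and Lemmas~\ref{lem1}, \ref{lem2} and~\ref{lem3} give $|\cM_k|=|\tilde\cM_k|$. To obtain a bijection, observe that every step of the argument is of one of two kinds.

A step of the first kind is an explicit bijection: we moved a mark along a face, removed or added an edge, or sewed or slit an edge. A step of the second kind is an identity between finitely many signed indicators, for a fixed element of some~$\cN_f$. For such a step, we move the negative terms to the other side and match the nonzero terms of both sides in the order in which they are written.

The disjoint union of all these bijections is a bijection $\Psi\colon\cM_k\sqcup Z\to\tilde\cM_k\sqcup Z$, where the finite set~$Z$ collects the intermediate terms. Starting from an element of~$\cM_k$, apply~$\Psi$ until the image lies in~$\tilde\cM_k$. The process stops because~$\Psi$ is injective and~$Z$ is finite. Iterating~$\Psi^{-1}$ gives the inverse mapping. Finally, summing over~$k$ in case~(A) gives~\eqref{eqmerge}.
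\end{proof}

\section{Adding two corners to a map}\label{secgrow}

\subsection{Composition of two transfers}

Let $g$, $\ba$, $j$ and~$\tilde\ba$ be as in Theorem~\ref{thmgrow}. Let~$\ba'$ be obtained from~$\ba$ by adding~$1$ to~$a_j$ and appending a last coordinate equal to~$1$. In a map of type~$\ba'$, we denote by~$\kappa$ the corner of the last face.

\begin{prop}[Transferring from a distinguished edge]\label{proptwo}
In genus~$g$, there is an explicit bijection between
\begin{itemize}
\item the triples $(\m;e,c')$, where~$\m$ has type~$\ba$, $e$ is an edge and~$c'$ is a distinguished corner in~$f_j$;
\item the pairs $(\m';h')$, where~$\m'$ has type~$\ba'$ and~$h'$ is a $(\kappa^+,\kappa)$-inward half-edge incident to~$f_j$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Plane maps.} Double~$e$ into a face~$f_{r+1}$ of degree~$2$. Exactly one of its two half-edges, say~$h$, is either directed away from~$c'^+$, or parallel to~$c'^+$ and $(c'^+,c')$-inward. This is clear if~$e$ is not parallel to~$c'^+$. If it is parallel, both half-edges are stubs, and exactly one is a first stub by Lemma~\ref{lemplane}.\ref{pi}. Distinguishing~$e$ is therefore the same as having a face~$f_{r+1}$ of degree~$2$ whose only mark is such a half-edge~$h$. We apply the inverse bijections of Theorem~\ref{thmtrans}, with~$f_{r+1}$ and~$f_j$ in the roles of~$f_1$ and~$f_2$. Part~\ref{ti} yields the pairs in which~$h'$ is directed toward~$\kappa^+$. Part~\ref{tii} yields those in which~$h'$ is parallel and inward.

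\emph{Any genus.} Apply Proposition~\ref{propedge} to the face~$f_j$, marked at~$c'$. We obtain a map~$\m^*$ in which~$f_j$ has degree $a_j+2$, a vertex~$v$, and two consecutive half-edges~$h'$ and $h=\varphi(h')$ of~$f_j$. The only conditions are that~$h$ is directed toward~$v$ and that~$h'$ is not directed away from~$v$. By Lemma~\ref{lemprev}, the second one means that~$h'$ is $(v,h)$-inward. Now apply~$\Phi^{-1}$ to $(\m^*;v,h)$, with~$f_j$ in the role of~$f_1$. By Theorem~\ref{thmone}, we get each pair $(\m';h')$ exactly once, along with the corner following~$h'$, which carries no information.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgrow}]
Start from $(\m;e,c,c')$ and apply Proposition~\ref{proptwo}, keeping the symbol~$c$ at its position in the list of~$f_1$. This is a bijection onto the triples $(\m';c,h')$, where~$\m'$ has type~$\ba'$, $c$ is a distinguished corner in~$f_1$, and~$h'$ is a $(\kappa^+,\kappa)$-inward half-edge incident to~$f_j$. Then set $(\tilde\m;v,h):=\Phi(\m';c)$. By Theorem~\ref{thmone}, this second step is bijective as well, and the possible half-edges~$h'$ become exactly the $(v,h)$-inward half-edges of~$f_j$ other than~$h$.
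\end{proof}

\subsection{Counting the distinguished half-edges}

Given a map~$\tilde\m$ of type~$\tilde\ba$ and a vertex~$v$, let~$t_i$ and~$p_i$ be the numbers of half-edges incident to~$f_i$ that are respectively directed toward~$v$ and parallel to~$v$. Thus $\tilde a_i=2t_i+p_i$, and~$f_i$ has at most $t_i+p_i$ inward half-edges. As~$p_1$ and~$\tilde a_1$ have the same parity,
\begin{equation}\label{eqcount}
t_1(t_1+p_1-1)=\frac{(\tilde a_1-1)^2-(p_1-1)^2}{4}=\fl{\tilde a_1/2}\fl{(\tilde a_1-1)/2}-\fl{(p_1-1)^2/4}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{corplane}]
Let $j=1$. By Lemma~\ref{lemplane}.\ref{pi}, all the half-edges of~$f_1$ that are parallel to~$v$ are $(v,h)$-inward. The number of pairs $(h,h')$ is therefore~\eqref{eqcount}, which proves~\eqref{eqdefect}. If there are at most two odd faces, then $p_1\le2$ by Lemma~\ref{lemplane}.\ref{piii}, and we get~\eqref{eqsame}.

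Let $j=2$, and suppose that~$\ba$ and~$\tilde\ba$ have at most two odd coordinates. If~$\tilde a_1$ and~$\tilde a_2$ are even, then~$a_1$ and~$a_2$ are odd, so~$\tilde\ba$ has no odd coordinate. Otherwise, exchanging the two faces if necessary, we may assume that~$\tilde a_1$ is odd. In both cases, $\tilde\m$ has at most one odd face other than~$f_1$. Lemma~\ref{lemplane} then gives $p_1\le1$, so there are $\fl{\tilde a_1/2}$ choices for~$h$. For the face~$f_2$, it gives $y\le1$, and $y=0$ if~$\tilde a_2$ is odd. There are thus $\fl{\tilde a_2/2}$ choices for~$h'$, and we get~\eqref{eqdiff}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corineq}]
For $j=1$, the number of pairs $(h,h')$ is at most~\eqref{eqcount}. Theorem~\ref{thmgrow} gives the first inequality, which is strict as soon as some $(\tilde\m,v)$ has $p_1\ge3$.

For $j=2$, we apply Theorem~\ref{thmgrow} twice, exchanging the roles of~$f_1$ and~$f_2$, and add the results:
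\[
2\,\tilde a_1\tilde a_2\,E(\ba)\,M_g(\ba)\le\sum_{(\tilde\m,v)}\big(t_1(t_2+p_2)+t_2(t_1+p_1)\big)=\frac12\sum_{(\tilde\m,v)}(\tilde a_1\tilde a_2-p_1p_2).
\]
This gives the second inequality, which is strict as soon as some $(\tilde\m,v)$ has $p_1p_2>0$.

Equality holds in the announced cases by Corollary~\ref{corplane}. In the other cases, we construct a map with enough loops, since a loop is parallel to every vertex.

First, a map of genus~$g$ and type~$\bb=(b_1,\dots,b_r)$ exists whenever $V_g(\bb)=1$. Indeed, we then have $\sum_i b_i=2r-2+4g$, so there is a plane tree on~$r$ vertices whose $i$-th vertex has degree at most~$b_i$. Complete the degrees to~$b_i$ with~$4g$ stubs. Split the stubs into~$g$ groups of four consecutive ones around the tree, and join each group as two crossing pairs. The result has one face and genus~$g$. Its dual has type~$\bb$, and all the edges of this dual are loops.

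Next, let~$q$ be the number of odd coordinates of~$\tilde\ba$. Starting from~$\tilde\ba$, repeatedly subtract~$2$ from a coordinate, keeping all coordinates positive. For the first statement, also keep the first coordinate at least~$3$. Each subtraction lowers~$V_g$ by~$1$. When no subtraction is possible, $V_g$ equals $3-2g-q/2$ for the first statement and $2-2g-q/2$ for the second. Outside the announced equality cases, this value is at most~$1$. Since $V_g(\tilde\ba)\ge1$, we meet on the way a type~$\bb$ with $V_g(\bb)=1$.

Take a map of genus~$g$ and type~$\bb$, and add pendant edges in its faces until it has type~$\tilde\ba$. For any vertex~$v$, we have $p_i\ge b_i$ for all~$i$. This gives $p_1\ge3$ for the first statement and $p_1p_2>0$ for the second.
\end{proof}

\section{Open questions and further discussion}\label{secopen}

In the plane, the growing bijection consists of two operations on words. In positive genus, it also uses the iteration of Section~\ref{secmerge}, and we have no polynomial bound on the number of steps of this iteration. By Theorem~\ref{thmtrans}.\ref{ti}, a direct construction is missing only when the distinguished edge is parallel to~$c'^+$. It would follow from a direct extension of Theorem~\ref{thmtrans}.\ref{tii} to positive genus. Proposition~\ref{proptwo} and Theorem~\ref{thmtrans}.\ref{ti} imply that the two sets of that statement have the same cardinality in every genus when $a_1=1$. We do not know whether this is true for all degrees.

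For bipartite plane maps, the number of pairs $(h,h')$ depends only on the type, and this is what makes the uniform sampling algorithm of~\cite[Section~6]{Bet20} work. In general it also depends on the map and on the vertex, as~\eqref{eqdefect} shows. Applied to a uniform input, our bijection produces a pair $(\tilde\m,v)$ with probability proportional to this number, so it does not by itself give a uniform sampler for all types.

Finally, all our surfaces are oriented. It would be interesting to know whether the inequalities of Corollary~\ref{corineq} hold on nonorientable surfaces.

\end{document}
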